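\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{On typical contractions of the classical sequence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Eisner and M\'atrai, a Hilbert space contraction which is typical in the strong topology is unitarily equivalent to the backward shift of infinite multiplicity. We show that a form of the universality of this shift survives on every $\ell_p$ $(1\le p<\infty)$ and on $c_0$: a typical contraction has every operator of spectral radius less than one as a subquotient, up to similarity. It also has a non-trivial hyperinvariant subspace. For $1<p<\infty$, $p\neq2$, we prove that the weak, strong and strong-star topologies have the same co-meager sets. These results answer two questions of Grivaux, Matheron and Menet. Finally, we determine the commutant of a strong-star typical contraction and deduce that such a contraction does not embed into a $C_0$-semigroup, which solves a problem of Eisner and M\'atrai.
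\end{abstract}

\section{Introduction}

A property of the points of a Baire space is called \emph{typical} if it holds on a co-meager set. The study of typical contractions began on separable Hilbert space. Eisner \cite{E} showed that in the weak topology a typical contraction is unitary. Eisner and M\'atrai \cite[Theorem 5.2]{EM} showed that in the strong topology it is unitarily equivalent to the backward shift $S$ of infinite multiplicity. By Rota's theorem \cite{Ro}, every operator of spectral radius less than one is similar to a part of $S$, so a typical contraction has a very rich lattice of invariant subspaces. Section 8 of \cite{EM} asks what remains of the theory on other Banach spaces.

The closest earlier work is that of Grivaux, Matheron and Menet. In \cite{GMM1} they found that, for the strong topology, the typical contraction of $\ell_1$ has many eigenvalues, while that of $c_0$ or of $\ell_p$ with $p>2$ has none. The question in the title of their paper, whether a typical contraction has a non-trivial invariant subspace, remained open for $c_0$ and for every $p\ne1,2$; see also \cite{GM}. So did the existence of eigenvalues for $1<p<2$. In \cite[Question 1.1]{GMM2} they asked whether, for $p\neq 2$, the typical properties depend on the topology at all. They proved that the strong topology has the same co-meager sets as the strong-star topology if $p>2$, and as the weak topology if $1<p<2$. They settled the whole question for the real spaces $\ell_3$ and $\ell_{3/2}$.

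We answer these questions for the whole range of $p$. In Section \ref{sweak} we show that for $1<p<\infty$, $p\ne2$, \emph{all topologies between the weak and the strong-star topology have the same co-meager sets} (Theorem \ref{similar}). The main tool is an estimate for whole orbits which holds uniformly on a weakly open set of contractions. It is false in Hilbert space.

Section \ref{sstrong} contains our main result, Theorem \ref{main}. \emph{On $\ell_p$ $(1\le p<\infty)$ and on $c_0$, a contraction $T$ which is typical in the strong topology has the following property: every absolutely summable sequence of operators can be written as $(WT^kV)_{k\in\N}$.} Thus every operator of spectral radius less than one is similar to a subquotient of $T$. The case $p=2$ comes from the Eisner--M\'atrai theorem. For $p\neq1,2$ one cannot ask for a single model operator, since every similarity class is meager.

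In Section \ref{sstar} we show that for $1<p<\infty$ \emph{the commutant of a strong-star typical contraction $T$ consists of the weak limits of polynomials in $T$} (Theorem \ref{comm}). It follows that $T$ has no roots and does not embed into a $C_0$-semigroup; for $p=2$ this answers \cite[Problem 8.3]{EM}. We also obtain that \emph{on each of the spaces $\ell_p$ and $c_0$ a strongly typical contraction has a non-trivial hyperinvariant subspace}. Operators without invariant subspaces exist on $\ell_1$ and $c_0$ by the work of Read (see the references in \cite{GMM1}), and recent preprints construct them on $\ell_2$ (see \cite{KL} and its references). We end with some problems that our methods do not reach.

Scalars are complex. The proofs of Theorem \ref{similar} and, for $X\ne\ell_2$, of Theorem \ref{main} apply without change to real scalars.

\section{Preliminaries}

Throughout, $X$ is $\ell_p$ $(1\le p<\infty)$ or $c_0$, indexed by $\N=\{0,1,\dots\}$. We write $e_j$ and $e_j^*$ for the unit vectors and coordinate functionals, $x(j)=\ip{e_j^*,x}$, and $c_{00}$ for the finitely supported vectors. Let $P_n$ be the coordinate projection onto $E_n=\mathrm{span}\{e_j\colon j<n\}$. The bounded operators and the contractions on $X$ form the sets $B(X)$ and $C(X)$. The spectral radius of $A$ is $r(A)$, and $\D$ is the open unit disk. We identify $A\in B(E_n)$ with $AP_n\in B(X)$; accordingly $A^0=P_n$.

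The \emph{weak} and \emph{strong} topologies on $C(X)$ are those of pointwise weak and pointwise norm convergence. The \emph{strong-star} topology is that of strong convergence of the operators and their adjoints. As in \cite{EM}, the prefixes $w$-, $s$- and $s^\star$- refer to them. The space $(C(X),s)$ is Polish. For $1<p<\infty$ so are $(C(\ell_p),w)$ and $(C(\ell_p),s^\star)$ (see \cite[Section 1.1]{GMM2}), and for these two topologies $T\mapsto T^*$ is a homeomorphism onto $C(\ell_q)$, where $1/p+1/q=1$.

For $A\in C(E_n)$ and $\ve>0$ put
\begin{align*}
N_w(A,\ve)&=\{T\in C(X)\colon \|P_nTP_n-A\|<\ve\},\\
N_s(A,\ve)&=\{T\in C(X)\colon \|TP_n-A\|<\ve\},\\
N_{s^\star}(A,\ve)&=\{T\in N_s(A,\ve)\colon \|P_nT-A\|<\ve\}.
\end{align*}
These are open neighborhoods of $A$ in the indicated topologies.

\begin{lem}\label{base}
Let $\tau=s$, or let $\tau=s^\star$ and $X=\ell_p$, $1<p<\infty$. For all large $n$, a given non-empty $\tau$-open set contains some $N_\tau(A,\ve)$ with $A\in B(E_n)$, $\|A\|<1$.
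\end{lem}
\begin{proof}
For some $T_0\in C(X)$, $m$ and $\ve$, the set contains all contractions $T$ with $\|(T-T_0)P_m\|<2\ve$ and, if $\tau=s^\star$, $\|P_m(T-T_0)\|<2\ve$. Take $A=(1-1/n)P_nT_0P_n$.
\end{proof}

\begin{lem}\label{young}
Let $A\in B(E_n)$, $r(A)<1$, and $\kappa=\sum_{k\in\N}\|A^k\|$. For all $u_0,\dots,u_K\in E_n$,
\[
\Big(\sum_{k\le K}\|u_k-A^ku_0\|^p\Big)^{1/p}\le\kappa\Big(\sum_{k<K}\|u_{k+1}-Au_k\|^p\Big)^{1/p}.
\]
The same holds with maxima in place of the $p$-sums.
\end{lem}
\begin{proof}
Apply Young's inequality to $u_k-A^ku_0=\sum_{i<k}A^{k-1-i}(u_{i+1}-Au_i)$.
\end{proof}

Invariant subspaces are closed. A subspace is \emph{hyperinvariant} for $T$ if it is invariant under every operator commuting with $T$. If $M_0\subseteq M_1$ are $T$-invariant subspaces, the operator induced by $T$ on $M_1/M_0$ is a \emph{subquotient} of $T$. We call $T$ \emph{reflexive} if every operator which preserves all $T$-invariant subspaces lies in the weak operator closure of the polynomials in $T$.

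\section{The weak topology}\label{sweak}

\begin{thm}\label{similar}
Let $1<p<\infty$, $p\ne2$. Every non-empty $s^\star$-open subset of $C(\ell_p)$ contains a non-empty $w$-open set.
\end{thm}

\begin{cor}\label{same}
Let $1<p<\infty$, $p\neq2$. All topologies on $C(\ell_p)$ between $w$ and $s^\star$ have the same dense sets and the same co-meager sets. In each of them a typical contraction has no eigenvalue.
\end{cor}
\begin{proof}
By Theorem \ref{similar}, these topologies have the same sets with non-empty interior. This class determines the dense sets and the nowhere dense sets (see \cite[Lemma 2.1]{GMM2}). An $s^\star$-typical contraction has no eigenvalue by \cite[Corollary 3.2]{GM}.
\end{proof}

By duality we may assume for the rest of this section that $X=\ell_p$ with $2<p<\infty$. We have to control entire rows and columns of a contraction by prescribing a finite corner approximately. We treat the rows first, and prove more than Theorem \ref{similar} requires.

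\subsection{Rows and orbits}

\begin{prop}\label{orbit}
Let $A\in B(E_n)$, $\|A\|<1$, and $\ve>0$. There is a $w$-open set $U$ meeting $N_s(A,\ve)$ such that
\[
\Big(\sum_{k\in\N}\|P_nT^kx-A^kx\|^p\Big)^{1/p}\le\ve\|x\|\qquad(T\in U,\ x\in X).
\]
\end{prop}

Call $B\in B(E_N)$ \emph{full} if there is a unit vector $h\in E_N$ such that $\|Bh\|=\|B\|$ and all $N$ coordinates of $Bh$ are non-zero. The use of such vectors, together with a second order inequality going back to Kan \cite{K}, comes from \cite{GMM1}. The new point is to bound the error by the \emph{defect}
\[
\Delta_T(x)=\|x\|^p-\|Tx\|^p\ge0,
\]
whose sum along an orbit telescopes.

\begin{lem}\label{full}
The full operators are dense in $B(E_N)$.
\end{lem}
\begin{proof}
Let $Q_i$ be the projection which deletes the coordinate $i$, and let $O_i=\{B\colon\|Q_iB\|<\|B\|\}$. These sets are open, and every member of $\bigcap_{i<N}O_i$ is full. So it suffices to show that $O_i$ is dense. Let $B\notin O_i$, and take a unit vector $h$ with $\|Q_iBh\|=\|B\|$; then $(Bh)(i)=0$. Choose $h^*$ with $\ip{h^*,h}=1$ and put $B_t=B+t\ip{h^*,\cdot}e_i$. For $t>0$ we have $Q_iB_t=Q_iB$ and $\|B_th\|^p=\|B\|^p+t^p$, so $B_t\in O_i$.
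\end{proof}

\begin{lem}\label{defect}
Let $B\in B(E_N)$ be full, $\|B\|=1$, and $\gamma>0$. There is $\eta>0$ such that
\[
\|P_NTx-Bx\|\le\gamma\big(\|P_Nx\|+\Delta_T(x)^{1/p}\big)\qquad(T\in N_w(B,\eta),\ x\in X).
\]
\end{lem}
\begin{proof}
Write $P=P_N$. Let $h$ witness that $B$ is full, and let $\mu=\frac12\min_{i<N}|(Bh)(i)|$. Since $p>2$, there is $t>0$ with $(t\mu)^{p-2}\ge2+(3/\gamma)^p$. Choose $0<\eta<\min\{\mu,\gamma/3\}$ with $t^p(1-(1-\eta)^p)\le1$. Let $T\in N_w(B,\eta)$ and $u=PTh$. Then $\|u\|\ge1-\eta$ and $|u(i)|\ge\mu$ $(i<N)$. We claim that
\begin{equation}\label{tail}
\|PTv\|\le(\gamma/3)\,\Delta_T(v)^{1/p}\quad\text{whenever }Pv=0.
\end{equation}
Put $d=PTv$. By homogeneity we may assume $\|d\|=1$, so that $\sum_i|d(i)|^2\ge1$. For scalars $\alpha,\beta$ we have
\[
\tfrac12(|\alpha+\beta|^p+|\alpha-\beta|^p)\ge(|\alpha|^2+|\beta|^2)^{p/2}\ge|\alpha|^p+|\alpha|^{p-2}|\beta|^2 .
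\]
We use this with $\alpha=tu(i)$, $\beta=d(i)$ in the coordinates $i<N$, and convexity in the others. As $v$ and $h$ have disjoint supports, we get
\[
\|v\|^p+t^p\ge\tfrac12\sum_{\pm}\|Tv\pm tTh\|^p\ge t^p\|u\|^p+(t\mu)^{p-2}+\|(\Id-P)Tv\|^p .
\]
The last term equals $\|Tv\|^p-1$. Hence $\Delta_T(v)\ge(t\mu)^{p-2}-2\ge(3/\gamma)^p$, which is (\ref{tail}).

Now let $x\in X$, $a=Px$ and $v=x-a$. We have $\|x-a\|^p+\|x+a\|^p=2\|x\|^p+(2^p-2)\|a\|^p$, while $\|T(x-a)\|^p+\|T(x+a)\|^p\ge2\|Tx\|^p$. Therefore
\[
\Delta_T(v)\le\Delta_T(x-a)+\Delta_T(x+a)\le2\Delta_T(x)+2^p\|a\|^p .
\]
By (\ref{tail}), $\|PTx-Bx\|\le\eta\|a\|+\|PTv\|\le\eta\|a\|+(2\gamma/3)(\Delta_T(x)^{1/p}+\|a\|)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{orbit}]
Let $N=n+2$, and extend $A$ to $A_0\in B(E_N)$ by $A_0e_n=0$, $A_0e_{n+1}=e_n$. Then $\|A_0\|=1$, $P_nA_0^k=A^k$ for all $k$, and $\|A_0^m\|<1/2$ for some $m$. Every $B\in C(E_N)$ close to $A_0$ satisfies $\|B^k\|\le2^{-\lfloor k/m\rfloor}$. By dominated convergence, $\sum_k\|B^k-A_0^k\|\to0$ as $B\to A_0$ in $C(E_N)$. So by Lemma \ref{full} and normalization there is a full $B$ with
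\[
\|B\|=1,\qquad r(B)<1,\qquad\sum_k\|B^k-A_0^k\|<\ve/2 .
\]
In particular $B\in N_s(A,\ve)$. Let $\kappa=\sum_k\|B^k\|$, and choose $\gamma>0$ with $\kappa\gamma\le1/2$ and $2\kappa\gamma(\kappa+1)\le\ve/2$. Let $U=N_w(B,\eta)$ with $\eta$ from Lemma \ref{defect}.

Given $T\in U$ and $x\in X$, put $u_k=P_NT^kx$ and $s_K=(\sum_{k\le K}\|u_k-B^kx\|^p)^{1/p}$. Lemma \ref{defect} gives $\|u_{k+1}-Bu_k\|\le\gamma(\|u_k\|+\Delta_T(T^kx)^{1/p})$, and $\sum_k\Delta_T(T^kx)\le\|x\|^p$. By Lemma \ref{young},
\[
s_K\le\kappa\gamma\big(s_K+\kappa\|x\|+\|x\|\big).
\]
Thus $s_K\le\ve\|x\|/2$ for every $K$. Replacing $B^k$ by $A_0^k$ costs at most $\ve\|x\|/2$, and applying $P_n$ finishes the proof.
\end{proof}

\subsection{Columns}

It was observed in \cite{GMM2} that weak convergence to an operator with a spanning set of norming vectors implies strong convergence. We produce enough almost norming vectors by means of a variant of John's ellipsoid \cite{J}.

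\begin{lem}\label{john}
Let $A\in B(E_n)$, $\|A\|<1$. There is a positive semidefinite Hermitian form $Q$ on $E_n$ such that $Q(w)\le\Delta_A(w)^{2/p}$ for all $w\in E_n$, and the set $\{w\colon Q(w)=\Delta_A(w)=1\}$ spans $E_n$.
\end{lem}
\begin{proof}
The set $\Sigma=\{w\in E_n\colon\Delta_A(w)=1\}$ is compact and meets every line through $0$. Among the positive semidefinite forms which are at most $1$ on $\Sigma$, let $Q$ have maximal trace. Then $\operatorname{tr}Q>0$ and $\max_\Sigma Q=1$. Suppose that a functional $\varphi\neq0$ vanishes on $\Sigma\cap\{Q=1\}$. For $t>0$ let $Q_t=Q+t|\varphi|^2$ attain its maximum $m_t\ge1$ over $\Sigma$ at $w_t$. As $t\to0$ we have $Q(w_t)\to1$, so $\varphi(w_t)\to0$ by compactness. Thus $m_t\le1+t|\varphi(w_t)|^2=1+o(t)$, and for small $t$ the form $Q_t/m_t$ has larger trace than $Q$. This is a contradiction.
\end{proof}

\begin{prop}\label{column}
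Let $A\in B(E_n)$, $\|A\|<1$, and $\ve>0$. There are $N>n$, $B\in C(E_N)$ and $\eta>0$ such that $P_nB=A$ and $N_w(B,\eta)\subseteq N_s(A,\ve)$.
\end{prop}
\begin{proof}
Take $Q$ from Lemma \ref{john}, and a basis $(w_i)_{i<n}$ of $E_n$ with $Q(w_i)=\Delta_A(w_i)=1$. Choose $\theta\in(0,1)$ with $\theta^{1/2-1/p}<\ve/2$. Define a Hilbertian seminorm $\rho$ on $E_{n+1}$ by
\[
\rho(w+\xi e_n)^2=\theta^{1-2/p}Q(w)+(1-\theta)^{1-2/p}|\xi|^2\qquad(w\in E_n).
\]
By H\"older's inequality, $\rho(w+\xi e_n)^p\le\Delta_A(w)+|\xi|^p$. Both sides equal $1$ at the vectors
\[
h_i^\pm=\theta^{1/p}w_i\pm(1-\theta)^{1/p}e_n\qquad(i<n).
\]
These vectors span $E_{n+1}$. So there is $\gamma\in(0,1)$ such that every $Y\in B(X)$ with $\|Yh_i^\pm\|^p\le2\gamma$ for all of them satisfies $\|YP_n\|<\ve/2$.

Finite dimensional Hilbert spaces embed almost isometrically into the spaces $\ell_p^m$, e.g.\ by Dvoretzky's theorem. Hence there are $N>n$ and a linear map $G\colon E_{n+1}\to\mathrm{span}\{e_j\colon n\le j<N\}$ with $(1-\gamma)\rho(h)^p\le\|Gh\|^p\le\rho(h)^p$. Put $B=AP_n+GP_{n+1}\in B(E_N)$. Then $P_nB=A$, and
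\[
\Delta_B(w+\xi e_n)=\Delta_A(w)+|\xi|^p-\|G(w+\xi e_n)\|^p .
\]
So $B$ is a contraction and $\Delta_B(h_i^\pm)\le\gamma$. Since $Q(w)\le\|w\|^2$, we also have $\|BP_n-A\|=\|GP_n\|\le\theta^{1/2-1/p}<\ve/2$.

Let $T\in N_w(B,\eta)$ and $h=h_i^\pm$. Then $\|P_NTh-Bh\|\le\eta\|h\|$ and
\[
\|(T-B)h\|^p\le\|P_NTh-Bh\|^p+\|h\|^p-\|P_NTh\|^p .
\]
For small $\eta$ the right side is at most $2\gamma$, uniformly in $T$. Then $\|(T-B)P_n\|<\ve/2$, so $T\in N_s(A,\ve)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{similar}]
By Lemma \ref{base} it suffices to consider $N_{s^\star}(A,\ve)$ with $A\in B(E_n)$, $\|A\|<1$. Take $N,B,\eta$ from Proposition \ref{column}; we may assume $\eta<\min\{\ve,1\}$. Apply Proposition \ref{orbit} to $(1-\eta/3)B$ and $\eta/3$. The term $k=1$ shows that $\|P_NT-B\|<\eta$ for all $T$ in a non-empty $w$-open set. Such a $T$ lies in $N_w(B,\eta)\subseteq N_s(A,\ve)$, and $\|P_nT-A\|\le\|P_NT-B\|<\ve$.
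\end{proof}

\section{The strong topology}\label{sstrong}

\begin{thm}\label{main}
Let $X=\ell_p$ $(1\le p<\infty)$ or $X=c_0$. An $s$-typical $T\in C(X)$ has the following property. For every sequence $(R_k)_{k\in\N}$ in $B(X)$ with $\sum_k\|R_k\|<\infty$ there are $V,W\in B(X)$ such that
\[
R_k=WT^kV\qquad(k\in\N).
\]
\end{thm}

\begin{cor}\label{univ}
An $s$-typical $T\in C(X)$ has the following properties.
\begin{enumerate}
\item Every operator $R$ on $X$ or on some $E_n$ with $r(R)<1$ is similar to a subquotient of $T$.
\item The lattice of invariant subspaces of $T$ contains a copy of the lattice of all closed subspaces of $X$.
\end{enumerate}
For $1<p<\infty$, $p\ne2$, the same is true in every topology between $w$ and $s^\star$.
\end{cor}
\begin{proof}
Let $R$ act on $Y$. Theorem \ref{main} yields $V\colon Y\to X$ and $W\colon X\to Y$ with $WT^kV=R^k$ for all $k$; in particular $WV=\Id_Y$. Let $M_1$ be the closed span of $\bigcup_kT^kV[Y]$. On $M_1$ we have $WT=RW$. So $M_0=M_1\cap\ker W$ is invariant, and $W$ induces the required isomorphism $M_1/M_0\to Y$. For $R=0$ on $Y=X$, every closed subspace between $M_0$ and $M_1$ is invariant. The last statement follows from Corollary \ref{same}.
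\end{proof}

For $1<p<\infty$, $p\neq2$, subquotients cannot be replaced by restrictions here, and there is no typical similarity class. Both facts follow from a result of Grivaux and Matheron \cite[Proposition 4.1]{GM} and Corollary \ref{same}: given positive $\omega_k\to0$, a typical $T$ satisfies $\sup_k\|T^kx\|/\omega_k=\infty$ for all $x\ne0$. For the first, take $\omega_k=1/(k+1)$. For the second, recall that a typical $T$ satisfies $T^k\to0$ strongly \cite[Lemma 5.9 and the remark after it]{EM}. So it can only be similar to an operator $T_0$ with this property, and $\omega_k=\|T_0^ke_0\|+2^{-k}$ excludes any given such $T_0$.

We prove Theorem \ref{main} by successive corrections, following the scheme of Brown \cite{B} and its version for infinite systems of equations \cite{BFP}. That scheme usually runs in the predual of $H^\infty$, which is not available for contractions on $X$. Proposition \ref{orbit} allows us to run it in $X$ itself. Until Section \ref{sproof}, $X$ is $\ell_p$ with $p>2$ or $c_0$.

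\subsection{Coefficient sequences of $s$-typical contractions}

For a contraction $T$, $x\in X$ and $x^*\in X^*$ put
\[
[x^*,x]=[x^*,x]_T=\big(\ip{x^*,T^kx}\big)_{k\in\N}\in\ell_\infty .
\]
We measure such sequences in the $\ell_p$ norm if $X=\ell_p$, and in the supremum norm if $X=c_0$. Call $x^*$ \emph{admissible} if $x\mapsto[x^*,x]$ is a compact operator from $X$ to $X$. The admissible functionals form a linear space. Let $\Lambda$ be the forward shift, $\Lambda e_j=e_{j+1}$.

\begin{prop}\label{G}
Let $\mathcal G$ be the set of $T\in C(X)$ such that
\begin{enumerate}
\item[\rm(G1)] every $e_j^*$ is admissible;
\item[\rm(G2)] there are integers $m_\nu\to\infty$ such that $[e^*_{m_\nu},x]\to0$ and $[e^*_{m_\nu},\Lambda^{m_\nu}x]\to x$ in norm for every $x\in c_{00}$.
\end{enumerate}
Then $\mathcal G$ is $s$-co-meager.
\end{prop}

On $c_0$, the role of full operators is played by the following extension. Recall that the norm of an operator on $c_0$ is the supremum of the $\ell_1$ norms of its rows. Let $A\in C(E_n)$ have rows of norms $a_j$, and let $|\omega|=1$. Define $\widehat A\in C(E_{n+2})$ by
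\begin{equation}\label{hat}
\widehat Ax=Ax+x(n)\sum_{j<n}(1-a_j)e_j+\omega\,\frac{x(n)+x(n+1)}2\,e_n+\omega\,\frac{x(n)-x(n+1)}2\,e_{n+1}.
\end{equation}
Then $\widehat AP_n=A$, and $\widehat A$ is block triangular, with a second diagonal block whose eigenvalues are $\pm\omega/\sqrt2$. All its rows have norm $1$. If $T\in N_w(\widehat A,\eta)$, each of the first $n+2$ rows of $T$ therefore has mass less than $\eta$ outside the first $n+2$ columns. Hence
\begin{equation}\label{hatrow}
\|P_{n+2}T-\widehat A\|<2\eta\qquad(T\in N_w(\widehat A,\eta)).
\end{equation}

\begin{lem}\label{rank}
Let $A\in B(E_n)$, $\|A\|<1$, and $\ve>0$. There are a non-empty $s$-open set $U\subseteq N_s(A,\ve)$ and finite rank operators $F_j\in B(X)$ $(j<n)$ such that
\[
F_jx=[e_j^*,x]_A\quad(x\in E_n),\qquad\|[e_j^*,x]_T-F_jx\|\le\ve\|x\|\quad(T\in U,\ x\in X).
\]
\end{lem}
\begin{proof}
For $X=\ell_p$, take $F_j=[e_j^*,\cdot\,]_A$ and intersect the set of Proposition \ref{orbit} with $N_s(A,\ve)$. For $X=c_0$, take $\omega=1$, $F_j=[e_j^*,\cdot\,]_{\widehat A}$ and $U=N_s(\widehat A,\eta)$. Since $r(\widehat A)<1$, Lemma \ref{young} and (\ref{hatrow}) give $\sup_k\|P_{n+2}T^kx-\widehat A^kx\|\le2\eta\kappa\|x\|$, where $\kappa=\sum_k\|\widehat A^k\|$. So a small $\eta$ works.
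\end{proof}

\begin{proof}[Proof of Proposition \ref{G}]
For $\nu\ge2$ put $t_\nu=1-1/\nu$. Let $\mathcal U_\nu$ be the set of $T$ for which there are $m\ge\nu$ and finite rank operators $F_0,\dots,F_m\in B(X)$ with
\[
\|[e_j^*,\cdot\,]_T-F_j\|\le1/\nu\quad(j\le m),\qquad F_mx=\sum_{k<\nu}t_\nu^k\,x(m+k)e_k\quad(x\in E_{m+\nu}).
\]
The $s$-interior of $\mathcal U_\nu$ is dense. Indeed, a non-empty open set contains some $N_s(A,\ve)$ with $A\in B(E_m)$, $\|A\|<1$, $m\ge\nu$ and $\ve\le1/\nu$. We apply Lemma \ref{rank} to $A\oplus t_\nu J\in B(E_{m+\nu})$, where $Je_m=0$ and $Je_{m+k}=e_{m+k-1}$ $(0<k<\nu)$.

Let $T\in\bigcap_\nu\mathcal U_\nu$, with witnesses $m=m_\nu$. Each $[e_j^*,\cdot\,]$ is a norm limit of finite rank operators on $X$, so (G1) holds. If $x\in E_\nu$, then $F_mx=0$ and $F_m\Lambda^mx=\sum_kt_\nu^kx(k)e_k$. Letting $\nu\to\infty$ gives (G2).
\end{proof}

\subsection{Solving the equations}\label{ssolve}

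Fix $T\in\mathcal G$. In this subsection we use only (G1), (G2), and the fact that $[\cdot,\cdot]$ is a bounded bilinear map into $\ell_\infty$. Write $y_\nu^*=e_{m_\nu}^*$ and $b^{(\nu)}=\Lambda^{m_\nu}b$. Since $b^{(\nu)}\to0$ weakly, for all $x,b\in c_{00}$ and all admissible $x^*$ we have
\begin{equation}\label{three}
[y_\nu^*,b^{(\nu)}]\to b,\qquad[y_\nu^*,x]\to0,\qquad[x^*,b^{(\nu)}]\to0\quad\text{in }X.
\end{equation}
An \emph{$n$-system} consists of vectors $x_i\in c_{00}$ and admissible functionals $x_i^*$ $(i<n)$. Its \emph{error} with respect to targets $a_{il}\in X$ is $\max_{i,l<n}\|[x_i^*,x_l]-a_{il}\|$.

\begin{lem}\label{step}
Let $\delta,\ve>0$. An $n$-system with error less than $\delta^2$ can be turned into an $n$-system with error less than $\ve$ by moving each of its members by at most $n\delta$.
\end{lem}
\begin{proof}
Choose $b_{il}\in c_{00}$ with $\|b_{il}\|<\delta^2$ and $\|a_{il}-[x_i^*,x_l]-b_{il}\|<\ve/2$. Go through the $n^2$ pairs $(i,l)$ one at a time. At the pair $(i,l)$, add $\delta y_\nu^*$ to the current $x_i^*$ and $\delta^{-1}b_{il}^{(\nu)}$ to the current $x_l$. The result is again an $n$-system. By (\ref{three}), as $\nu\to\infty$ the change in $[x_i^*,x_l]$ tends to $b_{il}$, and the change in every other bracket tends to $0$. At each pair, take $\nu$ so large that all changes are within $\ve/(2n^2)$ of these limits. Each member is moved $n$ times, each time by at most $\delta$.
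\end{proof}

Fix a function $d\colon\N\to\N$ which takes every value infinitely often.

\begin{lem}\label{VW}
There are $V_0,W_0\in B(X)$ such that $[W_0^*e_i^*,V_0e_l]$ equals $e_{d(i)}$ if $i=l$, and $0$ otherwise.
\end{lem}
\begin{proof}
Take these values as the targets $a_{il}$, and let $\delta_n=2^{-n}/n$. Starting from the empty system, we construct $n$-systems with error less than $\delta_n^2$. Given the $n$-system, first use Lemma \ref{step} to bring its error below $\delta_{n+1}^2$; this moves each member by at most $2^{-n}$. Then adjoin
\[
x_n^*=e^*_{\alpha(n)},\quad x_n=e_{\beta(n)},\qquad\text{where }\alpha(n)=m_\nu,\ \beta(n)=m_\nu+d(n).
\]
By (\ref{three}), for large $\nu$ the new system has error less than $\delta_{n+1}^2$. We also take $\nu$ large enough to make $\alpha$ and $\beta$ strictly increasing.

The members with index $i$ converge in norm to some $z_i^*$ and $z_i$, with $\|z_i^*-e^*_{\alpha(i)}\|\le2^{-i}$ and $\|z_i-e_{\beta(i)}\|\le2^{-i}$. By continuity of the bracket into $\ell_\infty$, $[z_i^*,z_l]=a_{il}$. The formulas $V_0x=\sum_ix(i)z_i$ and $W_0x=\sum_i\ip{z_i^*,x}e_i$ define operators on $X$ of norm at most $3$, and they have the required property.
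\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sproof}

Now $X$ is again arbitrary. Let $D_k$ be the coordinate projection onto the closed span of $\{e_i\colon d(i)=k\}$. We first show that for an $s$-typical $T$ there are $V_0,W_0\in B(X)$ with
\begin{equation}\label{D}
W_0T^kV_0=D_k\qquad(k\in\N).
\end{equation}

For $p>2$ and for $c_0$, this follows from Proposition \ref{G} and Lemma \ref{VW}.

For $1<p<2$, the set $\mathcal G\subseteq C(\ell_q)$ is $s^\star$-co-meager by Corollary \ref{same}. So $\{T\colon T^*\in\mathcal G\}$ is $s^\star$-co-meager in $C(\ell_p)$, and $s$-co-meager by the same corollary. Now take adjoints in (\ref{D}).

For $p=2$, by \cite[Theorem 5.2]{EM} a typical $T$ admits an orthonormal basis $(f_{k,i})_{k,i\in\N}$ with $Tf_{0,i}=0$ and $Tf_{k+1,i}=f_{k,i}$. Put $V_0e_i=f_{d(i),i}$, $W_0f_{0,i}=e_i$ and $W_0f_{k,i}=0$ $(k>0)$.

For $p=1$, regard $\ell_1$ as the dual of $c_0$, and for $T\in C(\ell_1)$ use the bracket $[x^*,x]_T=(\ip{T^kx^*,x})_k$ on $\ell_1\times c_0$. If $\|A\|<1$ and $T\in N_s(A,\eta)$, then
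\[
\|T^kP_n-A^k\|=\Big\|\sum_{i<k}T^{k-1-i}(TP_n-A)A^i\Big\|\le\frac{\eta}{1-\|A\|}.
\]
So Lemma \ref{rank} holds for this bracket, with $U=N_s(A,\eta)$ and $F_j=[e_j^*,\cdot\,]_A\in B(c_0)$. The proof of Proposition \ref{G}, with $J$ replaced by its transpose, shows that (G1) and (G2) hold for an $s$-typical $T\in C(\ell_1)$. Lemma \ref{VW} then gives $V_0,W_0\in B(c_0)$ with $V_0^*T^kW_0^*=D_k$, which has the form (\ref{D}).

It remains to pass from $(D_k)$ to $(R_k)$. Let $\rho_k=\|R_k\|+2^{-k}$. Choose a positive sequence $(\lambda_k)\in X$ with $(\rho_k/\lambda_k)\in X^*$: take $\lambda_k=\rho_k^{1/p}$ for $\ell_p$, and $\lambda_k=(\sum_{i\ge k}\rho_i)^{1/2}$ for $c_0$. Let $I_k$ be an isometry of $X$ onto $D_k[X]$. The operators
\[
V_1x=\sum_k\lambda_kI_kx,\qquad W_1y=\sum_k\lambda_k^{-1}R_kI_k^{-1}D_ky
\]
are bounded, the first because its terms have disjoint supports and the second by H\"older's inequality. They satisfy $W_1D_kV_1=R_k$. So $V=V_0V_1$ and $W=W_1W_0$ are as required. \qed

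\section{The strong-star topology}\label{sstar}

Unless stated otherwise, in this section either $X=\ell_p$, $1<p<\infty$, and $\tau=s^\star$, or $X=c_0$ and $\tau=s$. The value $p=2$ is allowed. Let $\mathcal P$ be the set of polynomials $f$ such that $\|f(B)\|\le1$ for all $n$ and all $B\in C(E_n)$. Since $P_nTP_n\to T$ strongly, we have $\|f(T)\|\le1$ for all $f\in\mathcal P$ and $T\in C(X)$.

\begin{thm}\label{comm}
For a $\tau$-typical $T\in C(X)$, every contraction which commutes with $T$ is the weak limit of a sequence $(f_n(T))$ with $f_n\in\mathcal P$.
\end{thm}

\begin{cor}\label{roots}
A $\tau$-typical $T\in C(X)$ has the following properties.
\begin{enumerate}
\item Every invariant subspace of $T$ is hyperinvariant, and there is a non-trivial one.
\item If $X=\ell_2$, the commutant of $T$ is $\{f(T)\colon f\in H^\infty(\D)\}$.
\item $T$ has no root of any order $m\ge2$ in $B(X)$. In particular, $T$ cannot be embedded into a $C_0$-semigroup.
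\end{enumerate}
\end{cor}
\begin{proof}
Closed subspaces are weakly closed, so invariant subspaces are hyperinvariant by Theorem \ref{comm}. Note also that a root of $T$ commutes with $T$.

Let $X\ne\ell_2$. By Corollary \ref{univ}, $T$ induces a non-zero nilpotent operator on some two dimensional space $M_1/M_0$. In particular $M_0$ is non-trivial. A root of $T$ would preserve $M_0$ and $M_1$. But a non-zero nilpotent $2\times2$ matrix has no roots.

Let $X=\ell_2$. Typically $\sigma(T)=\overline\D$ \cite[Proposition 6.11]{EM}. As noted in \cite{GMM1}, $T$ then has a non-trivial invariant subspace, because every Hilbert space contraction whose spectrum contains the unit circle has one \cite{BCP}. The contractions with $T^k\to0$ strongly form a $G_\delta$ set \cite[Lemma 5.9]{EM} containing all $T$ with $\|T\|<1$. So a typical $T$ is completely non-unitary. Its $H^\infty$ calculus turns bounded pointwise convergence on $\D$ into weak convergence \cite[Theorem III.2.1]{SzF}. Members of $\mathcal P$ are bounded by $1$ on $\D$, so statement 2 follows from Montel's theorem. If $f(T)^m=T$, then $g(z)=f(z)^m-z$ satisfies $g(T)=0$. For $\lambda\in\D$ the function $g-g(\lambda)$ is divisible by $z-\lambda$, so $g(\lambda)\in\sigma(g(T))=\{0\}$. Thus $f(z)^m=z$ on $\D$, which is impossible.
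\end{proof}

\begin{cor}\label{hyper}
On $\ell_p$ $(1\le p<\infty)$ and on $c_0$, an $s$-typical contraction has a non-trivial hyperinvariant subspace.
\end{cor}
\begin{proof}
For $p=1,2$ the kernel is such a subspace, by \cite[Theorem 2.2]{GMM1} and \cite[Theorem 5.2]{EM}. In the other cases use Corollaries \ref{roots} and \ref{same}.
\end{proof}

The commutant of a cyclic matrix consists of polynomials in that matrix, so we approximate $T$ by cyclic matrices. The difficulty is to keep the polynomials bounded at $T$. We achieve this by building finitely many test matrices into the approximation.

\subsection{Test matrices}

Call $B\in B(E_n)$ \emph{simple} if $\|B\|<1$ and $B$ has $n$ distinct eigenvalues. Simple operators are cyclic, and they are dense in $C(E_n)$.

\begin{lem}\label{test}
Let $A$ be simple and $\ve>0$. There are simple operators $B_0=A,B_1,\dots,B_m$, of various sizes, with the following property. If a polynomial $g$ satisfies $\|g(B_i)\|\le1$ $(i\le m)$, then $\|g(A)-f(A)\|<\ve$ for some $f\in\mathcal P$.
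\end{lem}
\begin{proof}
Otherwise each finite set $F\ni A$ of simple operators has a counterexample $g_F$. Order these sets by inclusion. Every $\lambda\in\D$ is a simple operator on $E_1$, so a subnet of $(g_F)$ converges pointwise on $\D$ to a function $\phi$. For simple $B$, define $\phi(B)$ by diagonalization. Along the subnet $g_F(B)\to\phi(B)$, so $\|\phi(B)\|\le1$.

We claim that $\phi$ is holomorphic. Let $r<1$, $t=(1-r)/2$, and let $\lambda,\mu,\zeta$ be distinct points of modulus at most $r$. The upper bidiagonal matrix $B$ with diagonal $(\lambda,\mu,\zeta)$ and superdiagonal $(t,t)$ is simple. The upper right entry of $\phi(B)$ is $t^2$ times the second divided difference of $\phi$ at these points. Hence
\[
\Big|\frac{\phi(\lambda)-\phi(\mu)}{\lambda-\mu}-\frac{\phi(\zeta)-\phi(\mu)}{\zeta-\mu}\Big|\le t^{-2}|\lambda-\zeta| .
\]
By Cauchy's criterion, $\phi'(\mu)$ exists whenever $|\mu|<r$. This proves the claim.

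By continuity, $\|\phi(B)\|\le1$ for all matrices with $\|B\|<1$. Let $f_k$ be the Fej\'er means of the Taylor series of $\phi$. Since $f_k(B)$ is an average of the operators $\phi(e^{i\vartheta}B)$, we have $f_k\in\mathcal P$. Both $f_k(A)$ and the subnet $g_F(A)$ converge to $\phi(A)$, which contradicts the choice of $g_F$.
\end{proof}

\begin{lem}\label{cyclic}
Let $A\in B(E_n)$ be simple and $\ve>0$. There are $N\ge n$ and $B\in C(E_N)\cap N_\tau(A,\ve)$ such that for every $Y\in C(E_N)$ commuting with $B$ there is $f\in\mathcal P$ with $\|P_n(Y-f(B))P_n\|<\ve$.
\end{lem}
\begin{proof}
Place the operators $B_0,\dots,B_m$ of Lemma \ref{test} on consecutive blocks of coordinates. Block $i$ has a basis of the form $z_i,B_iz_i,\dots,B_i^{n_i-1}z_i$. Let $G$ map the last of these vectors to $z_{i-1}$ for $1\le i\le m$, and let $G$ vanish on all the other basis vectors. Put
\[
B=B_0\oplus\dots\oplus B_m+tG .
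\]
For small $t>0$ we have $\|B\|<1$ and $B\in N_\tau(A,\ve)$. A $B$-invariant subspace containing $z_i$ contains block $i$, and hence $z_{i-1}$ if $i\geq1$. So $z_m$ is cyclic for $B$. If $X=c_0$, we replace $B$ by its extension (\ref{hat}), with $\pm\omega/\sqrt2\notin\sigma(B)$. The extension is still cyclic, because its two diagonal blocks are cyclic and have disjoint spectra.

Every $Y$ commuting with $B$ equals $g(B)$ for a polynomial $g$. Since $B$ is block triangular, the operators $g(B_i)$ are diagonal blocks of $Y$. So $\|Y\|\le1$ implies $\|g(B_i)\|\le1$. Take $f$ from Lemma \ref{test}, and note that $P_n(Y-f(B))P_n=g(A)-f(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comm}]
For $j\ge1$, let $\mathcal V_j$ be the set of $T\in C(X)$ such that for every contraction $Z$ commuting with $T$ there is $f\in\mathcal P$ with $\|P_j(Z-f(T))P_j\|<1/j$. On $C(X)$, entrywise convergence is weak convergence. So it suffices to show that each $\mathcal V_j$ has dense interior.

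A non-empty open set contains some $N_\tau(A,\ve)$ with $A\in B(E_n)$ simple, $n\ge j$ and $\ve\le1/j$. Let $B\in C(E_N)$ be the operator constructed in Lemma \ref{cyclic}, and write $P=P_N$. We show that $B$ is an interior point of $\mathcal V_j$. If not, there are $T_k\in N_\tau(B,1/k)\setminus\mathcal V_j$, witnessed by contractions $Z_k$. Then
\[
\|T_kP-B\|\to0,\qquad\|PT_k-B\|\to0,
\]
where for $X=c_0$ the second relation comes from (\ref{hatrow}). Passing to a subsequence, we may assume $PZ_kP\to Y\in C(E_N)$. The identity $PT_kZ_kP=PZ_kT_kP$ gives $BY=YB$. Take $f$ from Lemma \ref{cyclic}. Since $f(T_k)P\to f(B)$ in norm, $\|P_n(Z_k-f(T_k))P_n\|<\ve$ for large $k$. This contradicts the choice of $Z_k$.
\end{proof}

\subsection{Reflexivity}

\begin{prop}\label{refl}
If $X\ne\ell_2$, a $\tau$-typical contraction is reflexive.
\end{prop}
\begin{proof}
By duality we may assume that $X=\ell_p$ with $p>2$, or $X=c_0$. A typical $T$ lies in $\mathcal G$, by Proposition \ref{G} and Corollary \ref{same}. Let $Z$ be a contraction which preserves all invariant subspaces of $T$. By Theorem \ref{comm} it suffices to prove $ZT=TZ$. We use the notation of Section \ref{ssolve}.

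Let $x\in c_{00}$, let $x^*$ be admissible, and suppose $\|[x^*,x]\|<\delta^2$. Apply Lemma \ref{step} repeatedly, with $n=1$, target $0$ and parameters $\delta,\delta/2,\dots$. This gives $z$ and $z^*$, within $2\delta$ of $x$ and $x^*$, with $[z^*,z]=0$. Then $z^*$ vanishes on the invariant subspace generated by $z$, so $\ip{z^*,Zz}=0$. Hence
\begin{equation}\label{small}
\|[x^*,x]\|<\delta^2\ \Longrightarrow\ |\ip{x^*,Zx}|\le2\delta(\|x\|+\|x^*\|+2\delta).
\end{equation}
After passing to a subsequence, $\varphi(b)=\lim_\nu\ip{y_\nu^*,Zb^{(\nu)}}$ exists for all $b\in X$ and defines $\varphi\in X^*$.

Now let $x\in c_{00}$ and an admissible $x^*$ be arbitrary. Choose $b\in c_{00}$ with $\|[x^*,x]-b\|<\delta^2$. By (\ref{three}), for large $\nu$ we can apply (\ref{small}) to $x^*+y_\nu^*$ and $x-b^{(\nu)}$. The cross terms $\ip{y_\nu^*,Zx}$ and $\ip{x^*,Zb^{(\nu)}}$ tend to $0$, so
\[
|\ip{x^*,Zx}-\varphi(b)|\le2\delta(\|x\|+\|b\|+\|x^*\|+1+2\delta).
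\]
Letting $\delta\to0$ gives $\ip{x^*,Zx}=\varphi([x^*,x])$. By continuity this holds for all $x\in X$. Finally $[T^*e_j^*,x]=[e_j^*,Tx]$, so $T^*e_j^*$ is admissible and
\[
\ip{e_j^*,TZx}=\varphi([T^*e_j^*,x])=\varphi([e_j^*,Tx])=\ip{e_j^*,ZTx}\qquad(j\in\N,\ x\in X).\qedhere
\]
\end{proof}

\section{An outlook to other spaces}

The proof of Lemma \ref{defect} uses that the range and the kernel of $P_N$ have disjoint supports. In a non-atomic $L^p$ space no non-zero finite rank projection has this property, and we have not been able to treat these spaces.

\begin{prob}
Let $1<p<\infty$, $p\neq2$. Does an $s^\star$-typical contraction of $L^p[0,1]$ have a non-trivial invariant subspace? Does Theorem \ref{similar} hold for $L^p[0,1]$?
\end{prob}

We saw after Corollary \ref{univ} that among the reflexive $\ell_p$ spaces only $\ell_2$ has an $s$-co-meager similarity class.

\begin{prob}
Does $C(\ell_1)$ contain an $s$-co-meager similarity class?
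\end{prob}

\end{document}
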